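# Short Proofs for Minimum Convex Partitions and Maximum Empty Polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convex hull of $n$ points in $\mathbb R^d$ can be tiled by at most $\lceil (n-1)/d\rceil$ convex bodies, none having one of the points in its interior. Dumitrescu, Har-Peled and Tóth proved this, and showed that the bound is exact in the plane and of the right order in each fixed dimension. Their lower bound rests on Valtr's theorem on higher-dimensional Horton sets. We give a short, self-contained proof, using one lemma on cross-sections and the Chinese remainder theorem.

We also simplify their $(1-\varepsilon)$-approximation of the largest empty convex body in the unit cube. Triangular integer matrices replace rotated boxes, and the dependence on $n$ becomes $n^d$.

## 1 Introduction

Fix $d\ge2$ and a finite set $S\subset\mathbb R^d$. Call a convex body *empty* if no point of $S$ lies in its interior. When $S$ affinely spans $\mathbb R^d$, a *Steiner convex partition* of $S$ is a tiling of $\operatorname{conv}S$ by empty convex bodies, called *tiles*. Let $g_d(n)$ be the least number of tiles that suffices for every such set of $n$ points.

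**Minimum number of tiles.** Our main aim is a short proof of the following theorem of Dumitrescu, Har-Peled and Tóth [5, Theorem 1].

**Theorem 1.** *Let $n\ge d+1$. Then $g_d(n)\le\lceil (n-1)/d\rceil$, with equality when $d=2$. Moreover, $g_d(n)=\Omega(n)$ for each fixed $d$.*

The difficulty lies in the last assertion. For it, [5] quotes Valtr's theorem [10] that there are arbitrarily large point sets in $\mathbb R^d$ in which every empty polytope spanned by the points has boundedly many vertices. Valtr works with a recursively defined class of point sets. The shortest treatment we know, by Bukh, Chao and Holzman [3], uses two geometric lemmas, an intermediate notion of good sets, and the existence of $(t,m,s)$-nets.

Section 2 proves Theorem 1 without quoting any of these results. The constant we obtain in $\Omega(n)$ is $d^{-O(d)}$, which is weaker than the one that follows from [3].

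**Maximum empty polytope.** The second half of [5] concerns an empty convex body $C_{\rm opt}\subseteq[0,1]^d$ of maximum volume. Section 3 proves the following, in the real RAM model with the floor function.

**Theorem 2.** *For $n$ points in $[0,1]^d$ and $0<\varepsilon\le1/2$, an empty convex body in $[0,1]^d$ of volume at least $(1-\varepsilon)\operatorname{vol}C_{\rm opt}$ can be found in time $O(\varepsilon^{-6}n^2)$ if $d=2$, and in time*
$$\exp\!\big(O(\varepsilon^{-d(d-1)/(d+1)}\log\varepsilon^{-1})\big)\,n^d$$
*if $d\ge3$ is fixed.*

This contains Theorems 3 and 4 of [5]. The latter has $n^{1+d(d-1)/2}\log^dn$ in place of $n^d$, and its authors ask whether $n^{O(d)}$ is possible.

**Related work.** Horton [6] constructed large planar sets with no empty heptagon. Our point set is a variant of Valtr's generalization of these sets, and the use of coprime moduli is his. The digit formula we use appears, for the plane, in Conlon and Lim [4]. The congruence argument is the standard one for Halton–Hammersley sets [7], and the plan of shrinking an index set one coordinate at a time comes from [3]. Our contribution is the cross-section argument of Lemma 1, which replaces the geometric lemmas of the earlier proofs.

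The upper bound in Theorem 1 is taken from [5], and our planar lower bound shortens the argument given there. The search over lattice polytopes in Section 3 also follows [5]. Peres and Yang [9] use a related discretization, based on boxes and a net of orientations, to study convex bodies that avoid random points.

## 2 Combinatorial bounds

For the upper bound, start with $R=\operatorname{conv}S$, and let $X$ always denote the set of points of $S$ interior to $R$.

**Algorithm A1.**

1. If $X=\emptyset$, output $R$ and stop.
2. If $X$ lies in a hyperplane, let $H$ be such a hyperplane. Otherwise let $H$ be the hyperplane of a facet of $\operatorname{conv}X$.
3. Cut $R$ along $H$. One piece is empty. Output it, call the other piece $R$, and repeat.

Initially $|X|\le n-d-1$, and each cut before the last removes at least $d$ points from $X$. So there are at most $1+\lceil (n-d-1)/d\rceil=\lceil (n-1)/d\rceil$ tiles.

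**Lower bound in the plane.** Let $s_k=(k,k^2)$ for $1\le k\le n-3$. For $i<j<k$, the chord $s_is_k$ passes above $s_j$. Hence we can place a disk $D$ so high that, for all $o\in D$ and $i<j<k$, this chord meets the open segment $os_j$. Complete $S$ with the vertices of a generic triangle containing $D$ and all the $s_k$ in its interior. Then $S$ is in general position.

In any Steiner convex partition the tiles are polygons, since any two are separated by a line. Choose $o\in D$ on no line that contains a side of a tile. Immediately after $s_j$, the ray from $o$ through $s_j$ runs in the interior of some tile $\tau_j$. This tile misses the segment $[o,s_j)$, since otherwise $s_j$ would be interior to it.

It follows that a tile containing $o$ is none of the $\tau_j$. Also, $\tau_i=\tau_j=\tau_k$ is impossible for $i<j<k$, as this tile would contain the chord $s_is_k$. There are therefore at least $1+\lceil (n-3)/2\rceil=\lceil (n-1)/2\rceil$ tiles.

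**Lower bound in higher dimensions.** We build the points one coordinate at a time. Write $[n]=\{1,\dots,n\}$. For a base $q\ge2$ and a small $\eta>0$, define the *height* of $k\in[n]$ by
$$h(k)=\sum_{i\ge0}a_i(k)\,\eta^i,$$
where $k=\sum_i a_i(k)q^i$ is the base-$q$ expansion. Two integers are congruent modulo $q^i$ exactly when their digits $a_0,\dots,a_{i-1}$ agree. If $i$ is the first position at which the digits of $k$ and $l$ differ, then
$$h(k)-h(l)=\big(a_i(k)-a_i(l)+O(\eta)\big)\,\eta^i\qquad(\eta\to0).\tag{1}$$

The next lemma lifts an interior point by one dimension, at the cost of one congruence.

**Lemma 1.** *Let $x:[n]\to\mathbb R^{j-1}$ be any map, where $j\ge 2$, and put $p(k)=(x(k),h(k))$. For sufficiently small $\eta$ the following holds. Whenever $I\subseteq[n]$ and $|I|\ge qN$ with $N\ge2$, there are residue classes $C$ modulo some $q^i$ and $C'$ modulo $q^{i+1}$ such that $J=I\cap C$ has at least $N$ elements, and every $z\in C'\cap[n]$ satisfies*
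$$x(z)\in\operatorname{int}\operatorname{conv}x(J)\ \Longrightarrow\ p(z)\in\operatorname{int}\operatorname{conv}p(I).$$

*Proof.* Take $i$ as large as possible such that some class $C$ modulo $q^i$ contains at least $N$ elements of $I$. Each of its $q$ subclasses modulo $q^{i+1}$ contains fewer than $N$. So $J=I\cap C$ is not contained in one subclass. Also $|J|<qN$, so there is some $w\in I\setminus C$.

By (1), $w$ is either higher than all of $C\cap[n]$ or lower than all of it, by a margin of $\Omega(\eta^{i-1})$. Suppose it is higher; the other case is symmetric. Let $C'$ be the highest subclass of $C$, the one with $a_i=q-1$, and pick $u\in J\setminus C'$.

Let $z\in C'\cap[n]$ with $x(z)\in\operatorname{int}\operatorname{conv}x(J)$, and let $H$ be the horizontal hyperplane through $p(z)$. Then $p(u)$ is strictly below $H$ and $p(w)$ is strictly above it. For each $k\in J$, draw a segment as follows.

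- If $p(k)$ is on or below $H$, join it to $p(w)$. The segment rises by $\Omega(\eta^{i-1})$, and reaches $H$ after rising by $O(\eta^i)$.
- If $p(k)$ is above $H$, then $k\in C'$. Join $p(k)$ to $p(u)$. The segment falls by $\Omega(\eta^i)$, and reaches $H$ after falling by $O(\eta^{i+1})$.

In both cases the segment meets $H$ within an $O(\eta)$ fraction of its length. Thus $\operatorname{conv}p(I)$ contains a point $(x(k)+O(\eta),\,h(z))$ for each $k\in J$. For small $\eta$, the hull of these points contains a neighborhood of $p(z)$ in $H$, because $x(z)$ is interior to $\operatorname{conv}x(J)$. Since $p(u)$ and $p(w)$ lie on opposite sides of $H$, the point $p(z)$ is interior to $\operatorname{conv}p(I)$.

There are only finitely many choices of $I$, $N$ and $z$, so every sufficiently small $\eta$ serves for all of them. ∎

Fix distinct primes $q_2,\dots,q_d$, with product $Q$. Put $p_1(k)=k$. For $j=2,\dots,d$ in turn, let $p_j:[n]\to\mathbb R^j$ be the map given by Lemma 1 with $x=p_{j-1}$ and $q=q_j$. Let $S=p_d([n])$.

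We claim that *any $Q(Q+2)$ points of $S$ have a point of $S$ in the interior of their convex hull.* Let $I_d$ be their set of indices. Apply Lemma 1 for $j=d,\dots,2$, with $N=(Q+2)q_2\cdots q_{j-1}$. This gives sets
$$I_d\supseteq I_{d-1}\supseteq\dots\supseteq I_1,\qquad |I_1|\ge Q+2,$$
where $I_{j-1}$ lies in one class modulo $q_j^{i_j}$, together with classes $C'_j$ modulo $q_j^{i_j+1}$.

The elements of $I_1$ are all congruent modulo $m=\prod_j q_j^{i_j}$, so $\max I_1-\min I_1\ge(Q+1)m$. Hence at least $Qm$ consecutive integers lie strictly between $\min I_1$ and $\max I_1$. By the Chinese remainder theorem, one of them, say $z$, belongs to every $C'_j$. Now $p_j(z)\in\operatorname{int}\operatorname{conv}p_j(I_j)$ holds for $j=1$, and Lemma 1 carries it up to $j=d$. This proves the claim.

For $n\ge Q(Q+2)$, the claim shows that $S$ spans $\mathbb R^d$ and that each tile contains fewer than $Q(Q+2)$ points of $S$. Every point lies in some tile, so
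$$g_d(n)\ge\frac{n}{Q(Q+2)}.$$
The claim survives small perturbations, so $S$ may be taken in general position. This completes the proof of Theorem 1. ∎

## 3 Approximating the maximum empty convex body

This section proves Theorem 2 and is independent of Section 2. Write $U=[0,1]^d$, and let $B$ be the unit ball. All constants depend only on $d$.

### 3.1 Triangular integer matrices

Call an integer matrix *canonical* if, after a permutation of its columns, it is upper triangular, its diagonal entries $b_1,\dots,b_d$ are powers of two, and no entry of row $i$ exceeds $b_i$ in absolute value.

**Lemma 2.** *There are $O(N^{d-1})$ canonical matrices with $|\det M|\le N$. There is a constant $c$ such that every convex body $K\subseteq U$ satisfies $y+B\subseteq MK\subseteq y+cB$ for some canonical $M$ and some point $y$.*

*Proof.* For a given diagonal with product $\Delta$, the number of matrices is
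$$O\Big(\prod_i b_i^{d-i}\Big)=O\big(\Delta^{d-1}/(b_2\cdots b_d)\big).$$
Summing over powers of two $\Delta\le N$ and $b_2,\dots,b_d$ gives $O(N^{d-1})$.

John's theorem [8] provides a point $o\in K$ and a matrix $A$ with $B\subseteq A(K-o)\subseteq dB$. Apply Gram–Schmidt to the columns of $A$, always choosing next the column with the longest residual. After renumbering the coordinates and discarding an orthogonal factor, $A$ is upper triangular with $|A_{ij}|\le A_{ii}$. Moreover $A_{ii}\ge1$, since $A^{-1}B\subseteq[-1,1]^d$.

Let $\kappa=d^2+1$. Multiply each row by a factor in $[\kappa,2\kappa)$ that makes its diagonal entry a power of two. The image of $K-o$ now lies between $\kappa B$ and $2d\kappa B$. Round all entries toward zero to obtain a canonical matrix $M$. Rounding moves each point of the image by at most $d^2$. Comparing support functions gives $B\subseteq M(K-o)\subseteq(2d\kappa+d^2)B$. ∎

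Slicing $U$ by parallel hyperplanes through the points shows that $\operatorname{vol}C_{\rm opt}\ge1/(n+1)$. So the matrix given by Lemma 2 for $C_{\rm opt}$ satisfies $|\det M|\le(2c)^d(n+1)$.

### 3.2 The algorithm

A *window* is a cube $v+[-c-1,c+1]^d$ with $v\in\mathbb Z^d$. A convex body in a window with volume at least $\operatorname{vol}(B/2)$ has width $\Omega(1)$. Its centroid divides each width in ratio at most $d:1$, so the body contains a ball of some fixed radius $\rho\le1$ about its centroid. Put $\gamma=\varepsilon/(3d)$, and use the grid $\delta\mathbb Z^d$ with $\delta=\gamma\rho/\sqrt d$. Its cells have diameter $\gamma\rho$.

**Algorithm A2.** For each canonical $M$ with $|\det M|\le(2c)^d(n+1)$:

1. For each point of $MS$, mark a nearest grid point.
2. For each window $W$ centered in the bounding box of $MU$, find a largest polytope $P$ whose vertices are grid points of $W\cap MU$ and whose interior contains no marked point.
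3. If $\operatorname{vol}P\ge\operatorname{vol}(B/2)$, shrink $P$ by the factor $1-\gamma$ about its centroid, apply $M^{-1}$, and record the result.

Return the largest body recorded.

**Correctness.** For a convex body $K\supseteq y+rB$, write $K_\alpha=y+(1-\alpha)(K-y)$. Convexity gives
$$K_{\alpha+\gamma}+\gamma rB\subseteq K_\alpha\qquad(0\le\alpha\le1-\gamma).\tag{2}$$
Each point of $MS$ is within $\gamma\rho/2$ of its marked point. If it lay in the shrunken copy of $P$, then by (2) its marked point would be interior to $P$. So every recorded body is empty, and it lies in $U$.

Now take $M$ and $y$ from Lemma 2 for $C_{\rm opt}$, and let $K=MC_{\rm opt}$. The window centered at an integer point nearest to $y$ contains $K$. Let $P^*$ be the convex hull of the grid points in $K_\gamma$.

By (2) with $r=1$, each grid cell meeting $K_{2\gamma}$ lies in $K_\gamma$. Hence $P^*\supseteq K_{2\gamma}\supseteq y+B/2$. Furthermore, $P^*$ contains no marked point, since by (2) this would put a point of $MS$ in the interior of $K$. The polytope found in this window is therefore at least as large as $P^*$, and the output has volume at least
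$$(1-\gamma)^d(1-2\gamma)^d\operatorname{vol}C_{\rm opt}\ge(1-\varepsilon)\operatorname{vol}C_{\rm opt}.$$

**Time analysis.** There are $O(n^{d-1})$ matrices. For each, the bounding box of $MU$ has sides at most $db_i$, so there are $O(n)$ windows. Each window holds $O(\varepsilon^{-d})$ grid points, and the marks are stored in an array. It remains to bound the time for one window, which we do as in [5].

Andrews [1] proved that a convex lattice polytope of volume $V>0$ has $O(V^{(d-1)/(d+1)})$ vertices. Here $V=O(\varepsilon^{-d})$ in grid units. Trying all vertex sets of this size takes time $\exp(O(\varepsilon^{-d(d-1)/(d+1)}\log\varepsilon^{-1}))$.

For $d=2$, we use the algorithm of Bautista-Santiago et al. [2] instead. Given $m$ red and blue points in general position, it finds in $O(m^3)$ time a largest convex polygon with red vertices that contains no blue point. Color the marked points of $W$ blue and the other grid points of $W\cap MU$ red, and perturb symbolically. The resulting polygon has no marked point in its interior and, in the window containing $K$, is at least as large as $P^*$. This is all the analysis requires, and it takes $O(\varepsilon^{-6})$ time. Theorem 2 follows. ∎

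## 4 Conclusions

The lower bound in Theorem 1 uses only that the tiles cover $S$. It does not use that their interiors are disjoint, or that they fill the convex hull.

**Open questions.**

1. Can these two properties be used to prove $g_d(n)\ge n/d^{O(1)}$ for large $n$?
2. In fixed dimension $d\ge3$, do $n$ uniformly random points in a cube require $\Omega(n)$ tiles with high probability?
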